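\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calm{\mathcal{M}}
\def\cale{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cs}{\operatorname{cs}}

\begin{document}

\title[Stacked cobordisms and $\Z/2$-homology cobordism]{Stacked cobordisms, SO(3) instantons, and $\Z/2$-homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedden and Kirk that certain surgeries on a torus knot are linearly independent in the $\Z/2$ homology cobordism group. The proof adapts a stacking argument of Taubes. It computes no $\rho$ invariants or Chern-Simons invariants, and it removes the growth condition on the surgery coefficients.
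\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The homology cobordism group was first shown to have infinite rank by means of surgeries on the right-handed torus knot $T_{p,q}$.

\medskip
\noindent{\bf Theorem} ({\bf Furuta} \cite{Furuta}, {\bf Fintushel-Stern} \cite{FS}){\bf .} {\em For coprime $p,q>1$, the manifolds $S^3_{1/k}(T_{p,q})=-\Sigma(p,q,pqk-1)$, $k\ge1$, satisfy no non-trivial linear relation modulo homology cobordism.}
\medskip

Hedden and Kirk extended this to the group $\Theta^3_{\Z/2}$ of $\Z/2$ homology spheres modulo $\Z/2$ homology cobordism. Their Theorem 1 concerns the slopes $d/(d^k-1)$ for large $k$, and is a special case of the following.

\medskip
\noindent{\bf Theorem} ({\bf Hedden-Kirk} \cite[Theorem 3.3]{HK}){\bf .} {\em Let $p,q>1$ and $d\ge1$ be odd and pairwise coprime. Let $n_1<n_2<\cdots$ be positive even integers prime to $d$, with
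$$n_1>\tfrac{d}{pq}\max\{1+\tfrac{d}{pq},1+\tfrac1p,1+\tfrac1q\}\quad\text{and}\quad n_k>dn_i-\tfrac{d(d-1)}{pq}\ \text{ for }k>i.$$
Then the manifolds $-S^3_{d/n_k}(T_{p,q})$ are linearly independent in $\Theta^3_{\Z/2}$.}
\medskip

The purpose of this article is to give a simpler proof. It yields the following stronger statement, which contains both theorems above and relies on neither.

\medskip
\noindent{\bf Theorem 1.} {\em Let $1<p<q$ be coprime. As $r$ ranges over all rational numbers with odd numerator satisfying $0<r\le pq-q$, the manifolds $S^3_r(T_{p,q})$ are linearly independent in $\Theta^3_{\Z/2}$.}
\medskip

The proof in \cite{HK} uses instantons of very small energy on a manifold built from the mapping cylinder of a Seifert fibration. These instantons have non-trivial limits on three lens space ends. The index calculation therefore involves $\rho$ invariants and cotangent sums, and the count of reducibles involves obstruction theory and a congruence argument. Compactness requires comparing the energy with the Chern-Simons invariants of every end, and the hypotheses on the $n_k$ come from this comparison.

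None of these steps occurs here. We use the moduli space which Fintushel and Stern \cite{FS84} attach to a class of square $-2$, with the trivial connection on every end. It has dimension $2\cdot2-3=1$ and an odd number of reducibles, so energy must escape down some end. On the other hand, a linear relation produces a negative definite cobordism from one of the surgeries $Y$ to several copies of $Y$, in which the fundamental groups of those copies die. We stack this cobordism into a tree of depth $n$. On the way to any end there is a piece carrying energy at most $2/n$, and we show that almost no energy can lie beyond such a piece. For large $n$ this is a contradiction. The only gauge theory we assume is the foundational analysis stated as (A), (B), (C) in Section \ref{moduli}, together with Hodge theory and the formal properties of the Chern-Simons function.

The ideas have the following sources. Stacking copies of a cobordism, and using its fundamental group to confine the energy, is due to Taubes \cite{Taubes}. He treats cobordisms with one outgoing boundary component; see \cite{ST} for an application to rational homology spheres. Our point is that branching does no harm, and branching is what a linear relation requires. Since our trees are finite, we also need no analysis on periodic ends. The closest work on independence is that of Nozaki, Sato, and Taniguchi \cite[Theorem 1.8]{NST}, who use simply connected definite cobordisms to separate the $1/k$ surgeries on a knot; see also Daemi \cite{Daemi}. Their argument is for integer homology spheres, and rests on filtered instanton Floer homology and a connected sum inequality. The tree takes the place of both. The topology of Section \ref{torus} follows Owens and Strle \cite{OS}.

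\section{Instantons of energy two}

\subsection{Admissible manifolds}
All manifolds are smooth and oriented, and coefficients are $\Z$ unless indicated.

\begin{definition}
A compact connected 4-manifold $X$ is {\em admissible} if $H_1(X;\Z/2)=0$, its boundary is a (possibly empty) union of rational homology spheres, and it is negative definite, that is, $b^+(X)=0$.
\end{definition}

By the Mayer-Vietoris sequence, the union of two admissible manifolds along one boundary component is admissible. The following assumption is in force throughout this section.

\begin{center}
{\it $Y$ is a fixed $\Z/2$ homology sphere, and $X$ is an admissible manifold\\ each of whose boundary components is a copy of $Y$.}
\end{center}

Since $H^1(\partial X)=0$, we may identify $H_2(X)=H^2(X,\partial X)$ with the kernel of $H^2(X)\to H^2(\partial X)$. The torsion subgroup of $H^2(X)$ is isomorphic to $H_1(X)$, and so has odd order. We write $\hat X=X\cup([0,\infty)\times\partial X)$, and use Riemannian metrics which are products on the ends.

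\subsection{Energy and Chern-Simons invariants}
For a connection $A$ on an $SO(3)$ vector bundle $E$, and a region $Z$ of the base 4-manifold, set
$$\cale(A,Z)=\frac1{8\pi^2}\int_Z\Tr(F(A)\wedge F(A)).$$
If $A$ is an {\em instanton}, meaning that $*F(A)=-F(A)$, then the integrand is $|F(A)|^2\ge0$, and we call $\cale(A,Z)$ the {\em energy} of $A$ on $Z$.

Every $SO(3)$ bundle over $Y$ is trivial, and every gauge transformation lifts to $SU(2)$. A connection $\alpha$ over $Y$ thus has a gauge invariant Chern-Simons invariant $\cs(\alpha)\in\R/4\Z$, equal to four times that of its $SU(2)$ lift. The function $\cs$ is continuous and vanishes on the trivial connection. If $Z$ is compact with boundary a union of copies $\pm Y^i$ of $\pm Y$, then lifting to $SU(2)$ and applying Stokes' theorem gives
\begin{equation}\label{stokes}
\cale(A,Z)\equiv\sum_i\pm\cs(A|_{Y^i})\pmod 4\qquad\text{whenever } w_2(E|_Z)=0.
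\end{equation}

On the compact space of gauge equivalence classes of flat connections $\cs$ is locally constant, so it takes finitely many values. Let $\tau>0$ be the least positive real number congruent mod $4$ to a difference of two such values. A finite energy instanton on $\R\times Y$ has flat limits, so by (\ref{stokes}) it is either flat or has energy at least $\tau$. All we need to know about $\tau$ is that it is positive and depends only on $Y$.

\subsection{The moduli space}\label{moduli}
Let $e\in H_2(X)$ satisfy $e\cdot e=-2$. Define $\calm(X,e)$ to be the space of isomorphism classes of pairs $(E,A)$, where $E\to\hat X$ is an $SO(3)$ bundle with $w_2(E)\equiv e$ mod $2$, and $A$ is an instanton on $E$ of energy $2$ whose limit on each end is trivial.

The trivial connection on $Y$ is non-degenerate because $H^1(Y;\R)=0$, so these instantons decay exponentially. Since $H^2(X,\partial X;\Z/2)=H^2(X;\Z/2)$, a bundle trivialized over the ends is determined by $w_2$ and its relative Pontryagin number \cite{DW}. Thus $\calm(X,e)$ is the usual moduli space of an adapted bundle in the sense of \cite{Don}. An instanton is {\em reducible} if its stabilizer in the gauge group is non-trivial.

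We use three standard results.

\begin{enumerate}
\item[(A)] {\em Local structure} (\cite[Chapters 3, 4]{Don}, \cite[Chapters 8, 9]{MMR}; for closed $X$, \cite[Chapter 4]{DK}). After an arbitrarily small perturbation of the metric over $X$, the irreducible part of $\calm(X,e)$ is cut out transversely, and is a manifold of dimension
$$2\cdot2-3(1-b_1(X)+b^+(X))=1.$$
We call such metrics {\em generic}. An instanton with stabilizer $SO(2)$ has a neighborhood $\phi^{-1}(0)/SO(2)$. Here the Kuranishi map $\phi$ is a smooth map from a ball in $\C^{j+1}$ to $\C^j$, for some $j\ge0$, which commutes with multiplication by unit scalars.

\item[(B)] {\em Small energy} (\cite{Uhlenbeck}, \cite[Section 4.4]{DK}). Consider a sequence of instantons on a fixed, possibly open, 4-manifold, with respect to a $C^\infty$ convergent sequence of metrics. If the energies tend to zero, then a subsequence converges modulo gauge, smoothly on compact sets, to a flat connection.

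\item[(C)] {\em Loss of energy} (\cite[Theorem 6.3.3]{MMR}). A sequence of instantons on $\hat X$ with fixed energy and trivial limits has a subsequence which does one of three things. It converges in the moduli space; or it bubbles, which takes energy at least $4$; or suitable translates along one of the ends converge modulo gauge, on compact sets, to a non-flat finite energy instanton on $\R\times Y$.
\end{enumerate}

\subsection{Compactness}

\begin{lemma}\label{escape}
If $\calm(X,e)$ is not compact, then it contains an instanton with energy at least $\tau/2$ on one of the ends of $\hat X$.
\end{lemma}

\begin{proof}
Apply (C) to a sequence with no convergent subsequence. Bubbling is impossible since $2<4$. Hence translates along some end converge to an instanton on $\R\times Y$ of energy at least $\tau$. This limit has energy greater than $\tau/2$ on some compact band, and therefore so do the translates of all late terms of the subsequence.
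\end{proof}

\subsection{Counting reducible instantons}
The next result is the argument of \cite{FS84}, with ends allowed.

\begin{prop}\label{count}
Suppose that $e$ is not the sum of two classes of square $-1$ in $H_2(X)$. Then for a generic metric $\calm(X,e)$ is not compact.
\end{prop}

\begin{proof}
The holonomy group of a reducible instanton in $\calm(X,e)$ lies in $O(2)$. It lies in $SO(2)$ because $H^1(X;\Z/2)=0$, and it equals $SO(2)$ because the instanton is not flat. So the stabilizer is $SO(2)$, and $E=L\oplus\R$ for a parallel plane bundle $L$ which is unique up to orientation.

Conversely, since $b_1(X)=b^+(X)=0$, Hodge theory \cite[Proposition 4.9]{APS} shows that the $SO(2)$ bundle with Euler class $c\in H^2(X)$ carries exactly one finite energy instanton up to gauge. Flat $SO(2)$ connections on $Y$ are classified by their Euler classes, so its limits are trivial exactly when $c\in H_2(X)$. Its energy is then $-c\cdot c$. The reducibles therefore correspond to pairs $\pm c$ with
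$$c\in H_2(X),\qquad c\cdot c=-2,\qquad c=e-2k\ \text{ for some }k\in H^2(X).$$

Neither $H^2(X)$ nor $H^2(\partial X)$ has 2-torsion, so $k$ is unique and lies in $H_2(X)$. The equation $c\cdot c=-2$ says that $k\cdot(e-k)=0$, and changing the sign of $c$ exchanges $k$ and $e-k$. Thus the reducibles correspond to unordered orthogonal decompositions $e=k+k'$ in $H_2(X)$. The squares of $k$ and $k'$ are non-positive integers with sum $-2$, and by hypothesis they are not both $-1$. Hence exactly one of $k,k'$ is torsion. Any torsion class can occur, so the number of reducibles is the order of the torsion subgroup of $H_2(X)$, which is odd.

Near a reducible, the map $\phi$ of (A) is transverse to zero away from the origin. By Sard's theorem, its restriction to almost any small sphere defines a transverse section of $\mathcal O(1)^{\oplus j}\to\C P^j$. This bundle has Euler number one, so the section has an odd number of zeros. If $\calm(X,e)$ were compact, then deleting the parts inside these spheres would leave a compact 1-manifold with an odd number of boundary points.
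\end{proof}

\subsection{The argument of Taubes}

\begin{definition}
Let $P$ be admissible. A class $e\in H_2(P)$ of square $-2$ is {\em unsplittable} if it is not the sum of two vectors of square $-1$ in any negative definite integral lattice containing $H_2(P)/\text{torsion}$.
\end{definition}

An unsplittable class remains unsplittable in every admissible manifold containing $P$.

\begin{theorem}\label{stack}
Let $Y$ be a $\Z/2$ homology sphere which bounds an admissible manifold $P$ with an unsplittable class $e$. Then there is no admissible manifold $V$ with
$$\partial V=-Y\sqcup Y^1\sqcup\cdots\sqcup Y^\ell,\qquad \ell\ge0,$$
such that each $Y^i$ is a copy of $Y$ and each map $\pi_1(Y^i)\to\pi_1(V)$ is trivial.
\end{theorem}

\begin{proof}
Suppose that $V$ exists. Put $X_0=P$, and obtain $X_n$ from $X_{n-1}$ by attaching a copy of $V$, along $-Y$, to every boundary component. Each $X_n$ is admissible. Fix metrics on $P$ and $V$ which agree near each boundary component with one product metric on $\R\times Y$. Give $\hat X_n$ a generic metric within $1/n$, in the $C^n$ norm, of the metric assembled from these.

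By Proposition \ref{count} and Lemma \ref{escape}, there is an instanton $A_n\in\calm(X_n,e)$ with energy at least $\tau/2$ on some end. (If $\ell=0$ then $\hat X_1$ has no ends, and we are done.) The route from $P$ to this end crosses $n$ copies of $V$. The total energy is $2$, so one of these copies, say $V_n$, satisfies
$$\cale(A_n,V_n)\le 2/n.$$
Passing to a subsequence, we may assume that the route always leaves $V_n=V$ through the same component $Y^i$. Let $Y'$ be a parallel copy of $Y^i$ in the interior of $V$. By (B), a further subsequence of the $A_n|_{V_n}$ converges on the interior of $V$ to a flat connection. This connection is trivial on $Y'$, by the hypothesis on fundamental groups. Therefore
\begin{equation}\label{limit}
\cs(A_n|_{Y'})\longrightarrow0\quad\text{in }\R/4\Z.
\end{equation}

The copy of $Y'$ in $V_n$ separates $\hat X_n$. Let $Z_n$ be the side not containing $P$. Since $e$ is represented by a surface in $P$, the class $w_2$ vanishes on $Z_n$. Moreover $A_n$ has trivial limit on every end of $Z_n$. Applying (\ref{stokes}) to longer and longer truncations of $Z_n$ gives
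$$\cale(A_n,Z_n)\equiv-\cs(A_n|_{Y'})\pmod4.$$
But $Z_n$ contains the chosen end, so $\tau/2\le\cale(A_n,Z_n)\le2$ for every $n$. This contradicts (\ref{limit}).
\end{proof}

\section{Surgeries on torus knots}\label{torus}

For a knot $K$ and a rational number $r>0$, write $Y_r=-S^3_r(K)$. This is $-r$ surgery on the mirror image $\bar K$. To apply Theorem \ref{stack} we need cobordisms between the $Y_r$, and an unsplittable class. The first lemma is \cite[Lemma 2.6]{OS} with the fundamental group taken into account.

\begin{lemma}\label{cob}
For any knot $K$ and rational numbers $r>r'>0$, there is a simply connected negative definite manifold $W(r,r')$ with boundary $-Y_r\sqcup Y_{r'}$.
\end{lemma}

\begin{proof}
Both properties are preserved by composing cobordisms. Joining $r$ to $r'$ by consecutive terms of a Farey sequence, we may therefore assume that $r=a/b$ and $r'=a'/b'$, where $a,b,a',b'>0$ and $ab'-a'b=1$.

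Let $(\mu,\lambda)$ be the meridian and longitude of $\bar K$, and put $\gamma=a\mu-b\lambda$ and $\gamma'=a'\mu-b'\lambda$. Then $(\gamma,-\gamma')$ is a basis with the same orientation as $(\mu,\lambda)$. So it is a meridian and longitude for the core of the surgery solid torus in $Y_r$. Attach a 2-handle to $I\times Y_r$ along this core, with framing $-\gamma'$. The new boundary is $Y_{r'}$.

In the rational homology of the knot exterior $-\gamma'=-\frac{a'}{a}\gamma$. The framing curve thus has linking number $-a'/a<0$ with the core, and the cobordism is negative definite. Its fundamental group is the knot group modulo $\gamma$ and $\gamma'$. These generate the peripheral subgroup, which contains $\mu$, so the quotient is trivial.
\end{proof}

Now take $K=T_{p,q}$ with $1<p<q$. Define $0<q^*<p$ and $0<p^*<q$ by $qq^*\equiv1$ mod $p$ and $pp^*\equiv1$ mod $q$. The integer $qq^*+pp^*$ is congruent to $1$ mod $pq$ and lies strictly between $1$ and $2pq$, so
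\begin{equation}\label{sum}
\frac{q^*}p+\frac{p^*}q=1+\frac1{pq}.
\end{equation}
Moser \cite{Moser} identified the surgeries on $K$. In the form given in \cite[Lemma 4.4]{OS}, $S^3_r(T_{p,q})$ is obtained by surgery on a $2$-framed unknot and three of its meridians, with coefficients $\frac p{q^*}$, $\frac q{p^*}$, and $\frac{pq-r}{pq-r-1}$.

In particular, $Y_{pq-q}$ bounds the star-shaped plumbing $P$ whose central sphere $e$ has square $-2$, and whose three legs, read outward, have as squares the negatives of the entries in the continued fractions
$$\frac p{q^*}=[u_1,u_2,\dots],\qquad \frac q{p^*}=[w_1,w_2,\dots],\qquad \frac q{q-1}=[\underbrace{2,\dots,2}_{q-1}].$$
Here $[u_1,u_2,\dots]=u_1-1/[u_2,\dots]$ and all entries are at least $2$. The manifold $P$ is simply connected. It is negative definite because $2-\frac{q^*}p-\frac{p^*}q-\frac{q-1}q=\frac1q-\frac1{pq}>0$.

The numerator of such a continued fraction strictly increases when an entry is added at either end. Since $p<q$ and $p^*\ne1$, it follows that
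\begin{equation}\label{weights}
u_i<q\quad\text{and}\quad w_i<q\quad\text{for all }i.
\end{equation}

The next proof is a variant of the first step of the embedding argument in \cite[Proposition 4.1]{OS}.

\begin{lemma}\label{lattice}
The central class $e\in H_2(P)$ is unsplittable.
\end{lemma}

\begin{proof}
Reverse the sign of the form, so that it is positive definite, and orient the spheres so that adjacent ones have inner product $-1$. Let $U$ be the span of the first two legs. By Cramer's rule and (\ref{sum}), the orthogonal projection of $e$ to $U\otimes\R$ has squared length $\frac{q^*}p+\frac{p^*}q>1$.

Let $f_1=e$, and for $2\le j\le q$ let $f_j$ be the sum of $e$ and the first $j-1$ vertices of the third leg. Then
$$\langle f_j,f_j\rangle=2,\qquad \langle f_i,f_j\rangle=1\ \ (i\ne j),\qquad \langle f_j,v\rangle=\langle e,v\rangle\ \ (v\in U).$$

Suppose that $e=x+y$ for unit vectors $x,y$ in a larger positive definite integral lattice. Then $x\perp y$. For $j\ge2$ the integers $\langle f_j,x\rangle$ and $\langle f_j,y\rangle$ have absolute value at most $1$ and sum to $1$. So $f_j$ is either $x+y_j$ or $y+y_j$, where $y_j$ is a unit vector orthogonal to $x$ and $y$.

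The two forms cannot both occur. Indeed, if $f_i=x+y_i$ and $f_j=y+y_j$, then $\langle f_i,f_j\rangle=1$ forces $y_i=y_j$. The vector $f_1+f_i+f_j$ is then divisible by $2$, whereas its inner product with the first vertex of the first leg is $-3$.

We may therefore assume that $f_j=x+y_j$ for $1\le j\le q$, with $y_1=y$. The $y_j$ are then orthonormal. If $v$ is a vertex of one of the first two legs, the integer $m=\langle y_j,v\rangle$ is independent of $j$. Bessel's inequality and (\ref{weights}) give $qm^2\le\langle v,v\rangle<q$, so $m=0$. Thus $y\perp U$, and the unit vector $x$ has the same projection to $U\otimes\R$ as $e$. That projection has length greater than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Put $P_{pq-q}=P$, and put $P_r=P\cup W(pq-q,r)$ for $0<r<pq-q$. By Lemmas \ref{cob} and \ref{lattice}, $P_r$ is an admissible manifold with boundary $Y_r$ and an unsplittable class.

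Suppose that $\sum_i c_i[Y_{r_i}]=0$ in $\Theta^3_{\Z/2}$, where the $r_i\in(0,pq-q]$ are distinct with odd numerators, and the $c_i$ are non-zero. Let $r$ be the smallest of the $r_i$. We may assume that its coefficient is negative. Attaching 3-handles to a $\Z/2$ homology ball bounded by the connected sum gives an admissible manifold $B$, whose boundary consists of $|c_i|$ copies of $\operatorname{sign}(c_i)Y_{r_i}$ for each $i$.

Leave one component $-Y_r$ of $\partial B$ alone, and cap off every other negative component $-Y_{r_i}$ with $P_{r_i}$. Each positive component $Y_{r_i}$ has $r_i>r$; attach $W(r_i,r)$ to it. The result is an admissible manifold $V$ whose boundary consists of $-Y_r$ and some copies of $Y_r$. Each of these copies lies in a simply connected submanifold $W(r_i,r)$ of $V$. This contradicts Theorem \ref{stack} with $Y=Y_r$.
\end{proof}

\begin{proof}[Proof of the theorem of Hedden and Kirk]
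We may assume that $p<q$. Put $t=d/pq$. The hypotheses give $n_1\ge2$ and $n_1>t(1+t)$. Hence $n_1\ge2t$, by the first inequality if $t\le1$ and by the second if $t\ge1$. The slopes $d/n_k$ are distinct, have odd numerators, and satisfy
$$0<d/n_k\le d/n_1\le pq/2\le pq-q.$$
So Theorem 1 applies.
\end{proof}

For instance, when $d>1$ is odd, the slopes $d/(d^k-1)$ of \cite[Theorem 1]{HK} are at most $3/2$. The corresponding surgeries are therefore independent for all $k\ge1$, not only for large $k$. Taking the slopes $1/k$ recovers Furuta's theorem.

\section{Example: other knots}

The Seifert fibration was used only to find $P$, so the argument is not limited to torus knots. Suppose that $K$ is obtained from $T_{p,q}$ by a sequence of isotopies and changes of negative crossings to positive ones. On the mirror images, each change is effected by $-1$ surgery on an unknot having linking number zero with the knot. Attaching the corresponding 2-handles to $P$ gives a simply connected negative definite manifold with boundary $-S^3_{pq-q}(K)$, in which $e$ is still unsplittable. Since Lemma \ref{cob} holds for every knot, Theorem 1 holds with $K$ in place of $T_{p,q}$, by the same proof.

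As an example, the positive twist knot $5_2$ is hyperbolic and arises from $T_{2,3}$ by one such change. Its surgeries with odd numerator and slope in $(0,3]$ are therefore linearly independent in $\Theta^3_{\Z/2}$. For the slopes $1/k$ and integer homology cobordism, this is contained in \cite[Corollary 1.9]{NST}.

\end{document}
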